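\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{exam}[theorem]{\sc Example}
\newtheorem{notation}[theorem]{\sc Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
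\newcommand{\id}{\mathrm{id}}
\newcommand{\lft}{^{\mathrm{L}}}
\newcommand{\rgt}{^{\mathrm{R}}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ac}{{\scriptstyle \text{\rm !`}}}
\DeclareMathOperator{\str}{str}

\title{The rectification problem for homotopy gebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a Koszul operad, every homotopy algebra has a strict model, unique up to zig-zags of quasi-isomorphisms. We show that existence and uniqueness both fail over Koszul properads, and we determine the exact complexity of the two problems. For every $\Sigma^1_1$ set $E$ of positive integers, for instance every recursively enumerable set, we construct a finitely generated Koszul properad and a pencil of five-dimensional homotopy gebras whose member of parameter $t$ has a strict model exactly when $t\in E$. A parallel statement holds for strict formality, and both have nilpotent versions. The two problems are therefore undecidable, and they are not governed by any sequence of algebraic obstructions.
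\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Homotopy algebras can be used to study strict algebras because of the \emph{rectification theorem}. Let $\calP$ be a Koszul operad with minimal model $\calP_\infty$. Then every $\calP_\infty$-algebra is $\infty$-quasi-isomorphic to a dg $\calP$-algebra, and two dg $\calP$-algebras are $\infty$-quasi-isomorphic if and only if they are related by a zig-zag of quasi-isomorphisms of dg $\calP$-algebras \cite[Section~11.4]{LV12}.

\bigskip

Hoffbeck--Leray--Vallette \cite{HLV21} extended $\infty$-morphisms and homotopy transfer to \emph{gebras} over properads, whose operations have several inputs and several outputs. They observed that the operadic proof of rectification does not carry over, for want of free gebras, and they asked whether $\infty$-quasi-isomorphisms still correspond to zig-zags \cite[Section~4.4]{HLV21}. They later proved that they correspond to zig-zags of \emph{$\calP_\infty$-gebras} \cite{HLV25}. Formality in that sense is detected by Emprin's Kaledin classes \cite{Emp24}. These results leave aside the comparison with strict gebras. The expected answer, stated in passing in \cite[Section~6.3]{HLV21}, is that the two homotopy theories agree when $\calP$ is Koszul.

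\bigskip

They do not agree, and the discrepancy is as complicated as it can be. A \emph{strict model} of a $\calP_\infty$-gebra is a dg $\calP$-gebra, of any dimension, which is $\infty$-quasi-isomorphic to it. A dg $\calP$-gebra is \emph{strictly formal} if it is related to its homology by a zig-zag of quasi-isomorphisms of dg $\calP$-gebras. A set of integers is $\Sigma^1_1$ if it is defined by the existence of a function $\NN\to\NN$ satisfying an arithmetical condition. This class contains all recursively enumerable sets and their complements.

\begin{introthm}[Theorem~\ref{thm:main}]
Let $E$ be a $\Sigma^1_1$ set of positive integers. There exist a finitely generated quadratic Koszul properad $\calP$, a pencil $H_t$ of $\calP_\infty$-gebras of dimension $5$, and a pencil $A_t$ of dg $\calP$-gebras of dimension $8$, each $\infty$-quasi-isomorphic to its homology, such that, for every scalar $t$,
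\[
H_t \text{ has a strict model}\iff t\in E \iff A_t \text{ is strictly formal}\ .
\]
\end{introthm}

One may take for $E$ the set of prime numbers, or the halting set. The class $\Sigma^1_1$ is optimal (Proposition~\ref{prop:converse}). The failure is not caused by a lack of convergence or of connectivity: it persists for nilpotent gebras concentrated in arbitrarily high degrees. Nor does it come from an underlying algebra or coalgebra, since every generator of $\calP$ has at least two inputs and two outputs. Our properads are built for the purpose, and the theorem does not settle rectification for any particular classical type of bialgebra.

\bigskip

The proof has three steps. We first show that any quadratic relations with enough legs can be imposed on the gebras over a Koszul properad (Theorem~\ref{thm:koszul}). These relations hold in all gebras because of a trace identity, but they do not hold in the properad itself. Next, Massey products turn the two rectification problems into the question of whether a given series is a matrix coefficient of a system of operators on a tensor square (Theorem~\ref{thm:reduction}). Finally, since every tensor has finite rank, such systems can force a representation of $\mathfrak{sl}_2$ to be locally finite, and so to have integer weights. This brings in Diophantine equations.

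\bigskip

Let us mention the closest earlier results. Petersen--Roca i Lucio--Yalin \cite{PRY26} prove that coalgebras over a \emph{cofibrant} operad model homotopy coherent coalgebras, and they review the known failures of rectification for coalgebras in other settings. Trace invariants of finite-dimensional $A_\infty$-algebras were studied by Markl--Merkulov--Shadrin \cite{MMS09} and Efimov \cite{Efi20}; they obstruct \emph{finite-dimensional} strict models. Manolescu--Rozenblyum \cite{MR26} and Rivera \cite{Riv26} prove that the quasi-isomorphism problem is undecidable for finitely generated semi-free dg algebras.

Several of our tools are borrowed. The trace identity is Tate's \cite{Tat68}, the description of acyclic orientations by height functions is due to Greene--Zaslavsky \cite{GZ83}, and the finiteness argument is the one behind the fundamental theorem of coalgebras. Relations between two tensor factors are used to encode algebraic problems in Slofstra's work on non-local games \cite{Slo20}. A link between $\mathfrak{sl}_2$-modules and Diophantine questions appears in \cite{LM08}, and the use of infinite paths to reach $\Sigma^1_1$ follows Harel \cite{Har86}.

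\subsection*{Layout}
Section~\ref{sec:koszul} constructs the Koszul properads. Section~\ref{sec:reduction} relates rectification to matrix coefficients, and Section~\ref{sec:finite} relates these to locally finite modules. Section~\ref{sec:main} contains the main theorem, its converse, and its applications.

\subsection*{Conventions}
The ground field $\kk$ has characteristic $0$, complexes are $\ZZ$-graded, and differentials lower the degree. For properads we follow \cite{Val07,HLV21}: $\G$ and $\G^c$ denote the free properad and the cofree conilpotent coproperad, and the weight counts vertices. A quadratic properad $\calP$ is Koszul if $\calP_\infty\coloneqq\Omega\calP^{\ac}\to\calP$ is a quasi-isomorphism. Two $\calP_\infty$-gebras are \emph{equivalent} if they are related by a zig-zag of (strict) quasi-isomorphisms of $\calP_\infty$-gebras. By the first main theorem of \cite{HLV25}, this holds if and only if they are $\infty$-quasi-isomorphic.

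\section{Koszul properads with prescribed gebras}\label{sec:koszul}

Let $\calE$ be a finite-dimensional $\Sy$-bimodule in degree $0$, whose elements have at least one input and one output. Let $\rho_1,\ldots,\rho_N\in\G(\calE)^{(2)}$ be quadratic elements, each of a fixed arity with at least two inputs and two outputs. We allow one optional datum, a \emph{distinguished pair} $c,e\in\calE$ of operations of the same arity $(n,n)$, which generate a free direct summand of rank two. Their composite along all $n$ edges is denoted by $ce$. We put
\[
\calQ\coloneqq \G(\calE)/(\rho_1,\ldots,\rho_N,\,ce)\ .
\]
When there is no distinguished pair, everything that refers to it is to be omitted.

\subsection{Reversible edges}

For each $i$, we introduce two new kinds of vertices, $a_i$ and $b_i$. We share the legs of $\rho_i$ between them, so that each receives at least one input and one output; these are their \emph{fixed} legs. Each of them also has a \emph{left} leg and a \emph{right} leg, and either of these may be an input or an output. This gives eight new operations of degree $0$ for each $i$, each generating a free $\Sy$-bimodule.

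\begin{definition}[Flip relations]
An edge is \emph{reversible} if it joins the right leg of some $a_i$ to the left leg of $b_i$, or the right leg of some $b_i$ to the left leg of $a_i$. The \emph{flip relations} state that a graph with two vertices and a single edge, which is reversible, is equal to the graph obtained by reversing this edge. The quadratic properad generated by the new operations modulo the flip relations is denoted by $\calF$.
\end{definition}

There are two ways to join $a_i$ and $b_i$ by both reversible edges without creating a directed cycle. Their difference
\[
\kappa_i\coloneqq (a_i \text{ above } b_i)-(b_i \text{ above } a_i)
\]
has the same legs as $\rho_i$.

\begin{lemma}\label{lem:trace}
The operations $\kappa_i$ vanish in every dg $\calF$-gebra $A$, of any dimension.
\end{lemma}

\begin{proof}
We drop the index $i$. Evaluate the fixed inputs on homogeneous vectors and the fixed outputs on homogeneous linear forms, so that $a$ and $b$ become operations with two legs. Taking the left leg as input and the right leg as output gives endomorphisms $\alpha$ and $\beta$ of $A$.

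By a flip relation, $\beta\alpha$ is the graph in which $b$ has two outputs, $a$ has two inputs, and the left output of $b$ enters the right input of $a$. Here $b$ is an element of $A\otimes A$, hence a finite sum of elementary tensors. So $\beta\alpha$ has finite rank, and its supertrace is the value of ``$b$ above $a$''. In the same way, $\alpha\beta$ has finite rank, and its supertrace is the value of ``$a$ above $b$''. Taking into account the Koszul sign for the order of the two vertices, we have to prove
\[
\str(\alpha\beta)=(-1)^{|\alpha||\beta|}\str(\beta\alpha)\ .
\]
Both sides vanish unless $|\alpha|+|\beta|=0$. The supertrace of an operator of finite rank can be computed on the intersection of the images of its powers, a finite-dimensional space on which it is bijective. The map $\alpha$ restricts to an isomorphism of degree $|\alpha|$ between these spaces for $\beta\alpha$ and for $\alpha\beta$, and it intertwines the two operators. The formula follows.
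\end{proof}

\begin{definition}[Koszul cover]
The \emph{Koszul cover} of $\calQ$ is the quadratic properad $\calP$ generated by $\calE$ and the new operations, modulo the flip relations and the relations
\[
\kappa_i=\rho_i\quad (1\leqslant i\leqslant N)\ ,\qquad ce=0\ .
\]
\end{definition}

\subsection{The Koszul dual coproperad}

\begin{definition}[Mixed graphs, blocks, and cells]
A \emph{mixed graph} is a connected graph with vertices labelled by $\calE$ or by the $a_i$ and $b_i$, in which the reversible edges carry no orientation, while the other edges and all the legs are oriented. A \emph{block} is a mixed graph with no vertex from $\calE$ and with only reversible edges. A \emph{cell} of a mixed graph is a choice of orientation for some of its reversible edges, such that contracting the remaining reversible edges leaves neither a loop nor a directed cycle.
\end{definition}

A block is thus a single vertex, an alternating path, or an alternating cycle. A cell is a directed graph whose vertices are labelled by $\calE$ and by blocks. We place every vertex of a block in degree $1$, with the usual sign rule. Let $\overline{\calC}$ be the direct sum of the suspension of $\calE$, the span of the blocks, and a free $\Sy$-bimodule on one element of degree $2$ having the arity of $ce$.

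We decompose a block into the sum of all its cells. This is a comonadic decomposition map in the sense of \cite[Section~2.2]{HLV21}. Indeed, choosing a cell and then a cell of each of its vertices amounts to choosing a finer cell together with a partition of it into connected subgraphs with acyclic quotient. The last summand of $\overline{\calC}$ decomposes into the suspension of $ce$. Finally, we add the suspension of $-\rho_i$ to the decomposition of the two-vertex cycle on $a_i$ and $b_i$. This preserves coassociativity, because a cycle is never a proper part of a block.

We obtain a conilpotent coproperad $\calC$, whose weight is its degree. Let $\omega_i$ and $r$ be the generators of $\Omega\calC$ which come from the two-vertex cycles and from the last summand. We normalise the signs so that
\begin{equation}\label{eq:diff}
\partial\omega_i=\kappa_i-\rho_i\qquad\text{and}\qquad \partial r=ce\ .
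\end{equation}
The boundaries of the two-vertex paths are the flip relations, so $H_0(\Omega\calC)=\calP$.

\begin{theorem}\label{thm:koszul}
The Koszul cover $\calP$ is a Koszul properad, with $\calP^{\ac}\cong\calC$. A dg $\calP$-gebra is the same thing as a chain complex with a $\calQ$-gebra structure and an unrelated $\calF$-gebra structure.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:trace}. Let us prove that $\Omega\calC$ has no homology in positive degrees. We filter it by the total number of vertices $a_i$ and $b_i$. This filtration is finite in each weight, and passing to the associated graded complex only deletes the terms $\rho_i$ from \eqref{eq:diff}.

Expanding all blocks and all occurrences of $r$, and forgetting the orientations of the reversible edges, we split the associated graded complex into summands indexed by mixed graphs $\Gamma$. Tensoring with the labels and taking coinvariants under finite groups are exact functors, so we may disregard them.

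Suppose that $\Gamma$ contains copies of $ce$. These are pairwise disjoint. Contracting one of them neither creates nor destroys a directed cycle, since all edges leaving $e$ enter $c$ and all edges entering $c$ leave $e$. Each copy therefore contributes the acyclic tensor factor $\kk r\to\kk\, ce$, and the summand is acyclic.

Otherwise, the summand has the cells of $\Gamma$ as a basis. Let $n$ be the number of vertices of $\Gamma$, and let $\mathcal{O}_\Gamma\subset\RR^n$ be the set of height functions $\eta$ on the vertices which strictly decrease along every oriented edge. This set is open and convex. A point of it defines a cell: contract the reversible edges whose ends have the same height, and orient the others downwards. The points which define a given cell with $k$ vertices form a non-empty open convex subset of $\RR^k$, since an acyclic directed graph has a height function. These sets stratify $\mathcal{O}_\Gamma$.

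A stratum of dimension $k+1$ is adjacent to a stratum of dimension $k$ exactly when it is obtained from it by splitting one block into an upper block and a lower block. These are the terms of the cobar differential. The signs agree as well. An ordering of the vertices of a cell orients its stratum, and the incidence number is obtained by replacing $d\eta_{\mathrm{block}}$ with $d\eta_{\mathrm{lower}}\wedge d\eta_{\mathrm{upper}}$, which is the rule followed by the desuspensions in the cobar construction. Our summand is therefore the complex of compactly supported cellular cochains of $\mathcal{O}_\Gamma$, with cochain degree $k$ placed in homological degree $n-k$. Since $\mathcal{O}_\Gamma$ is empty or homeomorphic to $\RR^n$, its homology is concentrated in degree $0$. Hence $\Omega\calC\to\calP$ is a quasi-isomorphism.

It remains to identify $\calC$. Decomposition into elements of weight one embeds $\calC$ in the cofree coproperad on the suspended generators of $\calP$, because every block has an acyclic orientation. In weight two the image is the space of suspended relations, so $\calC\subset\calP^{\ac}$. Suppose that equality holds below some weight $w\geqslant3$, and let $x\in\calP^{\ac}$ have weight $w$. Its cobar differential is a cycle of $\Omega\calC$ of degree $w-2>0$, so it is the cobar differential of some $x'\in\calC$. Thus $\Delta_{(1,1)}(x-x')=0$. In a cofree coproperad, $\Delta_{(1,1)}$ followed by grafting multiplies a graph with at least two vertices by its number of horizontal cuts into two connected pieces, which is positive. So $x=x'$.
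\end{proof}

\begin{exam}
Let $\calE$ be free on two operations $c,e$ of arity $(2,2)$. Take first $\rho_1=ce$ with no distinguished pair, and then $\rho_1=0$ with the distinguished pair $(c,e)$. This gives a surjection between two Koszul properads which is not an isomorphism, although it identifies their categories of dg gebras.
\end{exam}

\section{Strict models and matrix coefficients}\label{sec:reduction}

\subsection{Bipartite systems}

\begin{definition}[Bipartite system]
Consider a finite set of \emph{local letters} and a finite set of \emph{joint letters}. A \emph{symbol} is either a joint letter or an expression $\ell\lft$ or $\ell\rgt$ with $\ell$ local. A \emph{bipartite system} $\Sigma$ consists of such letters, together with
\begin{itemize}
\item[$\diamond$] finitely many relations, which are $\QQ$-linear combinations of products of two symbols, each product containing a joint letter;
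\item[$\diamond$] two marked joint letters $j,m$ and marked symbols $x_1,\ldots,x_p$.
\end{itemize}
A \emph{representation} of $\Sigma$ is a vector space $V$ with an endomorphism of $V$ for each local letter and an endomorphism of $V\otimes V$ for each joint letter. The relations are required to hold with $\ell\lft=\ell\otimes\id$ and $\ell\rgt=\id\otimes\ell$.
\end{definition}

A \emph{series} is a $\kk$-valued function on the words $w=i_1\cdots i_k$ in the alphabet $\{1,\ldots,p\}$. We write $x_w\coloneqq x_{i_1}\cdots x_{i_k}$, and similarly for other families of operators.

\begin{definition}[Coefficient]
A \emph{coefficient} of $\Sigma$ is a series of the form $w\mapsto g(m\,x_w\,j\,v)$, where $V$ is a representation, $v\in V\otimes V$, and $g$ is a linear form on $V\otimes V$.
\end{definition}

Coefficients form a vector space. Indeed, a direct sum $V\oplus V'$ of representations is a representation, with the joint letters acting by zero on $V\otimes V'$ and $V'\otimes V$.

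\medskip

We associate to $\Sigma$ the following properad $\calQ$. Its generators, which have no symmetry, are the local letters in arity $(2,2)$, and the joint letters together with new letters $\iota,\iota',L_1,\ldots,L_p,D,z,e,c$ in arity $(4,4)$. The distinguished pair is $(c,e)$. The elements $\rho_i$ are the relations of $\Sigma$ and the relations
\begin{equation}\label{eq:rels}
D\iota=j\iota'\ ,\qquad DL_i=x_iD\ ,\qquad ez=mD\ .
\end{equation}
All of them are combinations of connected graphs of arity $(4,4)$ with two vertices. Let $\calP=\calP_\Sigma$ be the Koszul cover of $\calQ$, where each $a_i$ and each $b_i$ receives two fixed inputs and two fixed outputs.

By Theorem~\ref{thm:koszul}, for any dg $\calP$-gebra $B$, the vector space underlying $B^{\otimes2}$ is a representation of $\Sigma$, and the following identities hold on $B^{\otimes4}$:
\begin{equation}\label{eq:key}
ce=0\qquad\text{and}\qquad e\,z\,L_w\,\iota=m\,x_w\,j\,\iota'\ .
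\end{equation}

\subsection{The gebras associated to a rational series}

All our examples will have the following shape.

\begin{notation}\label{not:shape}
Let $N$ be a complex, let $W$ be a representation of $\Sigma$ in complexes, and put $X\coloneqq W\otimes W$. We consider the complex
\[
\langle N,W\rangle\coloneqq\kk o\oplus N\oplus W\ ,\qquad |o|=0\ .
\]
We identify $W$ with the summand $W\otimes o$ of its tensor square. We identify $X$ and $N$ with the summands $W\otimes o\otimes W\otimes o$ and $N\otimes o^{\otimes3}$ of its fourth tensor power. The letters of $\Sigma$ act on $W$ and $X$, and by zero on all other summands.

Suppose that the new letters act by chain maps on $X\oplus N$, satisfying \eqref{eq:rels}, and that $r$ acts on $X\oplus N$ with $dr+rd=ce$. Extend these operations by zero, and let all blocks act by zero. By \eqref{eq:diff}, this makes $\langle N,W\rangle$ a $\calP_\infty$-gebra, which is strict when $r=0$. \emph{Operations and differentials that we do not mention are zero.}

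A chain map $N\to N'$ induces a map $\langle N,W\rangle\to\langle N',0\rangle$. This is a morphism as soon as the map $X\oplus N\to N'$, which vanishes on $X$, commutes with the new letters and with $r$. It is a quasi-isomorphism if $N\to N'$ is one and $W$ is acyclic.
\end{notation}

The letters $L_i$ act on series by $(L_i\varphi)(w)\coloneqq\varphi(wi)$, so that $(L_w\varphi)(\emptyset)=\varphi(w)$. A series $\lambda$ is \emph{rational} if the span $T_\lambda$ of the series $L_w\lambda$ is finite-dimensional. We place $T_\lambda$ in degree $0$.

\begin{definition}[The gebras $H_\lambda$ and $A_\lambda$]
Let $\lambda$ be a non-zero rational series. In both cases below, $|s|=0$, $\iota s=\lambda$, the $L_i$ act on $T_\lambda$ as above, and $\varphi$ runs over $T_\lambda$.
\begin{itemize}
\item[$\diamond$] The $\calP_\infty$-gebra $H_\lambda\coloneqq\langle \kk s\oplus T_\lambda\oplus\kk y\oplus\kk u,\,0\rangle$, with $|y|=0$ and $|u|=1$, is defined by
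\[
z\varphi=\varphi(\emptyset)\,y\ ,\qquad ry=u\ .
\]
\item[$\diamond$] The dg $\calP$-gebra $A_\lambda\coloneqq\langle\kk s\oplus T_\lambda\oplus\kk\{y_0,y_1,q_1,q_2\}\oplus\kk u,\,0\rangle$, where the indices are the degrees and $|u|=2$, is defined by
\[
dy_1=y_0\ ,\quad dq_2=q_1\ ,\quad z\varphi=\varphi(\emptyset)\,y_0\ ,\quad ey_1=q_1\ ,\quad cq_2=u\ .
\]
\end{itemize}
Their dimensions are $\dim T_\lambda+4$ and $\dim T_\lambda+7$ respectively.
\end{definition}

The homology of $A_\lambda$ is $\langle\kk s\oplus T_\lambda\oplus\kk u,0\rangle$, on which only $\iota$ and the $L_i$ act.

\begin{theorem}\label{thm:reduction}
For every non-zero rational series $\lambda$, the gebra $A_\lambda$ is equivalent to its homology, and the following assertions are equivalent.
\begin{enumerate}
\item The series $\lambda$ is a coefficient of $\Sigma$.
\item The $\calP_\infty$-gebra $H_\lambda$ has a strict model.
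\item The dg $\calP$-gebra $A_\lambda$ is strictly formal.
\end{enumerate}
If $\lambda$ is a coefficient of a finite-dimensional representation, then the strict model and the zig-zag can be chosen finite-dimensional.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Obstructions}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Let $B$ be a $\calP_\infty$-gebra such that $c$ and $e$ act by zero on the homology of $M\coloneqq B^{\otimes4}$. For a cycle $\xi\in M_0$, choose $\xi'\in M_1$ with $d\xi'=e\xi$, and put
\[
\Theta[\xi]\coloneqq[r\xi-c\xi']\in H_1(M)\ .
\]
The element $r\xi-c\xi'$ is a cycle since $dr+rd=ce$. Its class does not depend on $\xi'$, since $c$ vanishes on homology. If $\xi=d\zeta$, the choice $\xi'=e\zeta$ gives the boundary $-dr\zeta$. So $\Theta$ is well defined, and it is natural with respect to morphisms. In $H_\lambda$, we have $\Theta[zL_w\iota s]=\lambda(w)\,u$.

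Now let $B$ be a strict model of $H_\lambda$. Transporting $s$ and the coordinate of $u$ along a zig-zag, we get a cycle $v\in M_0$ and a linear form $f$ on $M_1$, vanishing on boundaries, such that $f\,\Theta[zL_w\iota v]=\lambda(w)$ for all $w$. The form $fc$ vanishes on cycles, so $-fc=gd$ for some linear form $g$ on $M_0$. Since $r=0$ in $B$, we have $f\,\Theta[\xi]=g(e\xi)$. By \eqref{eq:key},
\[
\lambda(w)=g(ezL_w\iota v)=g(m\,x_w\,j\,\iota'v)\ ,
\]
which is a coefficient.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
Let $B$ be a dg $\calP$-gebra with homology concentrated in even degrees, such that $z$ and $c$ act by zero on the homology of $M\coloneqq B^{\otimes4}$. Every term of a zig-zag of quasi-isomorphisms of dg $\calP$-gebras starting at $A_\lambda$ has these properties. Let $v\in M_0$ be a cycle and let $f$ be a linear form on $M_2$ which vanishes on boundaries. Choose elements $y_w\in M_1$ with $dy_w=zL_w\iota v$, and a linear form $g$ on $M_1$ with $gd=fc$. We consider the series
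\[
\sigma(w)\coloneqq g(e\,y_w)\ .
\]
Modulo coefficients, it depends only on the classes of $v$ and $f$, for the following reasons.
\begin{itemize}
\item[$\diamond$] Since $H_1(M)=0$, two choices of $y_w$ differ by a boundary $d\zeta$, and $g(e\,d\zeta)=f(ce\zeta)=0$.
\item[$\diamond$] For the same reason, two choices of $g$ differ by a form $g'd$. This changes $\sigma(w)$ by $g'(ezL_w\iota v)$, which is a coefficient by \eqref{eq:key}.
\item[$\diamond$] If we add $f'd$ to $f$, we may add $f'c$ to $g$. This does not change $\sigma$, since $ce=0$.
\item[$\diamond$] If we add $dv'$ to $v$, we may add $zL_w\iota v'$ to $y_w$. This changes $\sigma(w)$ by $g(ezL_w\iota v')$, again a coefficient.
\end{itemize}
Along a quasi-isomorphism, one can push forward $v$ and the $y_w$, and pull back $f$ and $g$. So the property that $\sigma$ is a coefficient for all $v$ and $f$ is invariant under quasi-isomorphisms of dg $\calP$-gebras. It holds for the homology of $A_\lambda$, where one can take $y_w=0$. If $A_\lambda$ is strictly formal, it therefore holds for $A_\lambda$. There we take $v=s$ and $y_w=\lambda(w)y_1$, and we take for $f$ and $g$ the coordinates of $u$ and $q_1$. This gives $\sigma=\lambda$.
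\end{proof}

\subsection{Constructions}

Let $U_n$ be the complex with basis $u',u''$ in degree $n$ and $u^\circ$ in degree $n-1$, with $du'=u^\circ=-du''$. The coordinates of $u'$ and of $u''$ define two quasi-isomorphisms $\pi',\pi''\colon U_n\to\kk u$.

\begin{proof}[Proof that $A_\lambda$ is equivalent to its homology]
In the definition of $A_\lambda$, replace $\kk u$ by $U_2$ and put
\[
cq_2=u'\ ,\qquad cq_1=u^\circ\ ,\qquad ry_0=u^\circ\ .
\]
Both $ce$ and $dr+rd$ send $y_1$ to $u^\circ$ and vanish on the other summands, so this is a $\calP_\infty$-gebra. The map $\pi'$ induces a quasi-isomorphism from it to $A_\lambda$. The map $\pi''$, with the $y_i$ and $q_i$ sent to zero, induces a quasi-isomorphism from it to the homology of $A_\lambda$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$]
Let $\lambda(w)=g(mx_wjv)$ in a representation $V$, which we place in degree $0$. Let $K$ be the acyclic complex with one copy of $\kk$ in each of the degrees $0$ and $1$. Then $W\coloneqq V\otimes K$ is an acyclic representation, the joint letters acting on the first factor of
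\[
X\cong(V\otimes V)\otimes(K\otimes K)\ .
\]
We have $X_0=V\otimes V$, and we extend $g$ by zero in positive degrees. To $\xi\in X$ we associate the series $\gamma(\xi)\colon w\mapsto g(mx_w\xi)$. Then $\gamma x_i=L_i\gamma$ and $\gamma(jv)=\lambda$. Consider the subcomplexes
\[
\widetilde T\coloneqq\{\xi\in X\mid \gamma(\xi)\in T_\lambda,\ \gamma(d\xi)=0\}
\qquad\text{and}\qquad
\widetilde Y\coloneqq\{\xi\in X\mid g(d\xi)=0\}\ .
\]
The first one is stable under the $x_i$, and $m\widetilde T\subset\widetilde Y$. The maps $\gamma\colon\widetilde T\to T_\lambda$ and $g\colon\widetilde Y\to\kk$ are surjective, and they are quasi-isomorphisms because $X$ is acyclic.

In both constructions below, $N$ contains $\kk s\oplus\widetilde T\oplus Y$, where $Y$ is a copy of $\widetilde Y$ or of $X$. These summands of $N$ are kept distinct from $X$. We put
\[
\iota s=jv\in\widetilde T\ ,\qquad \iota's=v\in X\ ,\qquad L_i=x_i\colon\widetilde T\to\widetilde T\ ,\qquad D\colon\widetilde T\hookrightarrow X\ ,\qquad z=m\colon\widetilde T\to Y\ .
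\]
The first two relations of \eqref{eq:rels} then hold.

\smallskip

\emph{The strict model.} Take $Y=\widetilde Y$ and $N=\kk s\oplus\widetilde T\oplus Y\oplus U_1$. Let $e\colon Y\hookrightarrow X$ be the inclusion, so that $ez=mD$, and put
\[
c\xi=-g(d\xi)\,u'-g(\xi)\,u^\circ\quad(\xi\in X)\ ,\qquad r\xi=g(\xi)\,u''\quad(\xi\in Y)\ .
\]
Then $c$ is a chain map, and both $ce$ and $dr+rd$ send $\xi\in Y$ to $-g(\xi)u^\circ$. So $\langle N,W\rangle$ is a $\calP_\infty$-gebra. Its quotient by the acyclic subcomplex $\ker\pi'$ satisfies $r=0$, and is therefore strict. On the other hand, the maps $\gamma$ on $\widetilde T$, $\xi\mapsto g(\xi)y$ on $Y$, and $\pi''$ on $U_1$ define a quasi-isomorphism $\langle N,W\rangle\to H_\lambda$. Indeed, the images of $\iota'$, $D$, $e$, and $c$ are sent to zero, and compatibility with $z$ is the identity $g(m\xi)=\gamma(\xi)(\emptyset)$. This proves (2).

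\smallskip

\emph{The strict zig-zag.} Now let $Y$ be a copy of $X$, and take $N=\kk s\oplus\widetilde T\oplus Y\oplus\kk\{q_1,q_2\}\oplus U_2$, with $dq_2=q_1$. Put
\[
e\xi=\xi+g(d\xi)\,q_1\in X\oplus N\quad(\xi\in Y)\ ,\qquad
c\xi=-g(d\xi)\,u^\circ\quad(\xi\in X)\ ,\qquad cq_2=u'\ ,\qquad cq_1=u^\circ\ .
\]
These are chain maps with $ce=0$. We have $ez=mD$ because $m\widetilde T\subset\widetilde Y$. So $\langle N,W\rangle$ is a dg $\calP$-gebra. It has a quasi-isomorphism to $A_\lambda$, given by $\gamma$, by $\pi'$, by the identity on $s$ and the $q_i$, and by
\[
\xi\mapsto g(\xi)\,y_0+g(d\xi)\,y_1\qquad(\xi\in Y)\ .
\]
It also has a quasi-isomorphism to the homology of $A_\lambda$, given by $\gamma$ and $\pi''$, with $Y$ and the $q_i$ sent to zero. This proves (3).

All these complexes are finite-dimensional when $V$ is.
\end{proof}

\begin{exam}
Let $\Sigma$ have two joint letters $j,m$, the single relation $mj=0$, and $p=0$. A series is then a scalar, and the only coefficient is $0$. Taking $\lambda=1$ already shows that both halves of the rectification theorem fail for the Koszul properad $\calP_\Sigma$.
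\end{exam}

\section{Locally finite modules}\label{sec:finite}

We now show that bipartite systems can express inhomogeneous relations together with a local finiteness condition.

\subsection{Tensors of finite rank}

The \emph{left support} of $\omega\in V\otimes V$ is the smallest subspace $F\subset V$ such that $\omega\in F\otimes V$. It is finite-dimensional. The right support is defined in the same way.

\begin{lemma}\label{lem:rank}
Let $\omega\in V\otimes V$ and let $\ell,\ell',h$ be endomorphisms of $V$.
\begin{enumerate}
\item If $\ell\lft\omega=(\ell')\rgt\omega$, then the left support of $\omega$ is stable under $\ell$.
\item Suppose that $h\lft\omega=h\rgt\omega$ and that $\omega$ is killed by a power of $h\lft$. Then $\phi(h\lft\omega)=0$ for every linear form $\phi$ on $V\otimes V$ such that $\phi h\lft=\phi h\rgt$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is the left support of $\omega$, then that of $\ell\lft\omega$ is $\ell F$, and that of $(\ell')\rgt\omega$ lies in $F$. This proves (1). For (2), write $\omega=\sum v_k\otimes v'_k$ and put $\theta(x)\coloneqq\sum\phi(x\otimes v'_k)\,v_k$. By the assumptions, $\theta$ commutes with $h$, and $h^n\theta=0$ for some $n$. So $h\theta$ is nilpotent of finite rank, and its trace $\phi(h\lft\omega)$ vanishes.
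\end{proof}

\subsection{From modules to bipartite systems}

Let $R$ be a $\QQ$-algebra presented by finitely many generators and finitely many relations without constant term. We fix a set $S$ of generators, a generator $\Pi$ with $\Pi^2=\Pi$, an element $Z$ which is a generator or $0$, and elements $X_1,\ldots,X_p$, each of which is a generator or $1$.

\begin{definition}[Admissible triple]
An $R\otimes\kk$-module $N$ is \emph{admissible} if every vector lies in a finite-dimensional subspace stable under $S$. An \emph{admissible triple} $(N,v,g)$ consists of an admissible module, a vector $v\in\Pi N$, and a linear form $g$ on $N$ with $gZ=0$.
\end{definition}

\begin{proposition}\label{prop:simulation}
There exists a bipartite system $\Sigma$ with the following properties.
\begin{enumerate}
\item For every admissible triple, the series $w\mapsto g(X_wv)$ is a coefficient of $\Sigma$. It comes from a finite-dimensional representation if $N$ is finite-dimensional.
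\item For every coefficient $\lambda$ of $\Sigma$, there are an admissible triple and an automorphism $h$ of the module $N$ such that $\lambda(w)=g\big(h^{|w|}X_wv\big)$ for every non-empty word $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
After adding generators for products, we may assume that every relation of $R$ has the form $\sum\mu_{ab}\,ab=\sum\nu_a\,a$, where $a$ and $b$ run over the generators. We may also assume that the list contains $\Pi\Pi=\Pi$ and, for each $X_i\neq1$, a relation stating that $X_i\Pi$ is a generator.

The local letters of $\Sigma$ are $h$, $\pi$, and $\ell_s,\ell'_s$ for $s\in S$. The joint letters are $m$, and $[a],G_a$ for each generator $a$. The relations are
\begin{gather}
\textstyle\sum\mu_{ab}[a][b]=\sum\nu_a\,h\lft[a]\ ,\qquad [a]h\lft=h\lft[a]=h\rgt[a]\ ,\tag{a}\label{eq:a}\\
[s][a]=\ell_s\lft[a]\ ,\qquad \ell_s\lft G_a=(\ell'_s)\rgt G_a\ ,\qquad h\lft G_a=h\rgt G_a\ ,\qquad h\lft[a]=\pi\rgt G_a\ ,\tag{b}\label{eq:b}\\
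mh\lft=mh\rgt\ ,\qquad m[Z]=0\ ,\tag{c}\label{eq:c}
\end{gather}
where $[0]\coloneqq0$. We mark $m$, $j\coloneqq[\Pi]$, and $x_i\coloneqq[X_i]$, with the convention $[1]\coloneqq h\lft$.

\smallskip

(1) Let $C$ be the space of functions on words in $S$ spanned by the matrix coefficients of $N$ and by the indicator function $\epsilon$ of the empty word. For $n\in N$, the function $w\mapsto wn$ takes its values in a finite-dimensional space, so it is an element $\delta(n)\in N\otimes C$. Put $V\coloneqq N\oplus C$ and $h\coloneqq\id$. For $n\in N$ and $\varphi\in C$, define
\begin{gather*}
\ell_sn=sn\ ,\qquad(\ell'_s\varphi)(w)=\varphi(sw)\ ,\qquad\pi\varphi=\varphi(\emptyset)\,\epsilon\ ,\\
[a](n\otimes\varphi)=an\otimes\pi\varphi\ ,\qquad G_a(n\otimes\varphi)=\varphi(\emptyset)\,\delta(an)\ ,\qquad m(n\otimes\varphi)=g(n)\varphi(\emptyset)\,\epsilon\otimes\epsilon\ ,
\end{gather*}
and extend these maps by zero on the other summands. The relations follow from those of $R$, from $gZ=0$, and from the identities $\ell_s\lft\delta(n)=(\ell'_s)\rgt\delta(n)$ and $\pi\rgt\delta(n)=n\otimes\epsilon$. Finally, $mx_wj(v\otimes\epsilon)=g(X_wv)\,\epsilon\otimes\epsilon$, and $V$ is finite-dimensional if $N$ is.

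\smallskip

(2) Let $\lambda(w)=g_0(mx_wjv_0)$ in a representation $V$. Let $N'\subset V\otimes V$ be the sum of the images of the $[a]$, as $a$ runs over the generators. By \eqref{eq:a}, it is stable under $h\lft$ and the $[a]$, and $h\lft=h\rgt$ on it. By Lemma~\ref{lem:rank}~(1), the operator $h\lft$ is locally finite on $N'$. Let $N$ be the quotient of $N'$ by the subspace of vectors killed by a power of $h\lft$. The map $h$ induced by $h\lft$ on $N$ is injective and locally finite, hence bijective. By \eqref{eq:a}, the operators $a\coloneqq h^{-1}[a]$ make $N$ an $R\otimes\kk$-module, of which $h$ is an automorphism.

This module is admissible. Indeed, let $\omega\in V\otimes V$, and let $F$ and $F'$ be the left and right supports of $G_a\omega$. By \eqref{eq:b} and Lemma~\ref{lem:rank}~(1), the space $F$ is stable under the letters $h$ and $\ell_s$. The finite-dimensional space $(F\otimes\pi F')\cap N'$ contains $h\lft[a]\omega$. It is stable under $h\lft$, and under the $[s]$, which agree with the $\ell_s\lft$ on $N'$. Its image in $N$ is therefore stable under $h^{\pm1}$ and $S$, and it contains the class of $[a]\omega$.

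By \eqref{eq:c} and Lemma~\ref{lem:rank}~(2), the form $g_0mh\lft$ descends to a form $g$ on $N$, and $gZ=0$. Let $v\in N$ be $h^{-1}$ applied to the class of $jv_0$. We have $\Pi v=v$, since $[\Pi][\Pi]=h\lft[\Pi]$. By our choice of presentation, each $x_ij$ is of the form $h\lft[a]$ with $a$ a generator. So, for a non-empty word $w$, we have $x_wjv_0=h\lft\xi$ with $\xi\in N'$. The class of $\xi$ is $h^{|w|}X_wv$, and hence $\lambda(w)=g_0(mh\lft\xi)=g\big(h^{|w|}X_wv\big)$.
\end{proof}

\section{Universality of the rectification problem}\label{sec:main}

\subsection{Diophantine equations and weights}

We use two classical results. By Kleene's normal form theorem \cite[Chapter~16]{Rog67}, for every $\Sigma^1_1$ set $E$ there is a recursive family of trees $\mathcal{T}_n$ of finite sequences of natural numbers, such that $n\in E$ if and only if $\mathcal{T}_n$ has an infinite branch. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}, every recursively enumerable subset of $\ZZ^3$ is a projection of the set of integer zeros of a polynomial with integer coefficients.

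Fix a $\Sigma^1_1$ set $E$ of positive integers. Apply the second result to the set of triples $(n,a,b)$ such that $n\geqslant1$ and $b$ codes a child, in $\mathcal{T}_n$, of the node coded by $a$. We get a polynomial $P\in\ZZ[t_0,\ldots,t_d]$ with the following property: an integer $n$ lies in $E$ if and only if there is an infinite sequence $\nu^0,\nu^1,\ldots\in\ZZ^{d+1}$ such that
\begin{equation}\label{eq:path}
P(\nu^k)=0\ ,\qquad\nu^k_0=n\ ,\qquad\nu^{k+1}_1=\nu^k_2\qquad\text{for all }k\geqslant0\ .
\end{equation}
When $E$ is recursively enumerable, we use the set $E\times\{0\}\times\{0\}$ instead, and the sequence can then be chosen constant.

Let $R$ be the algebra generated by $d+1$ commuting $\mathfrak{sl}_2$-triples $(\ee_i,\ff_i,\hh_i)$, for $0\leqslant i\leqslant d$, and by three elements $\Pi,J,J'$, with the further relations
\begin{gather*}
\Pi^2=\Pi\ ,\qquad\Pi\hh_i=\hh_i\Pi\ ,\qquad\ee_0\Pi=0\ ,\qquad P(\hh_0,\ldots,\hh_d)\,\Pi=0\ ,\\
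\Pi J=J\ ,\qquad J'J=\Pi\ ,\qquad\hh_0J=J\hh_0\ ,\qquad\hh_1J=J\hh_2\ .
\end{gather*}
None of them has a constant term. We let $S$ be the set of all the $\ee_i,\ff_i,\hh_i$.

\begin{lemma}\label{lem:weights}\leavevmode
\begin{enumerate}
\item In any admissible module $N$, the subspace $\Pi N$ is spanned by eigenvectors of $\hh_0$ with eigenvalues in $E$.
\item For any $n\in E$, there are an admissible module $N$ and a non-zero $v\in\Pi N$ with $\hh_0v=nv$. When $E$ is recursively enumerable, $N$ can be chosen finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $N$ is a union of finite-dimensional $\mathfrak{sl}_2^{\oplus(d+1)}$-modules. So $\Pi N$ is spanned by joint eigenvectors of the $\hh_i$, with weights in $\ZZ^{d+1}$. Let $v\neq0$ be one of them, of weight $\nu$. Then $P(\nu)=0$. The vector $Jv$ lies in $\Pi N$, and it is non-zero because $J'Jv=v$. It satisfies $\hh_0Jv=\nu_0Jv$ and $\hh_1Jv=\nu_2Jv$. Choosing a non-zero weight component of $Jv$ and iterating, we obtain a sequence as in \eqref{eq:path}. Hence $\nu_0\in E$.

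(2) Take a sequence as in \eqref{eq:path}. Let $N_k$ be the simple module of highest weight $(n,|\nu^k_1|,\ldots,|\nu^k_d|)$. Its weight spaces are lines; let $v_k$ span the one of weight $\nu^k$. On $N\coloneqq\bigoplus_kN_k$, put
\[
\Pi v_k=v_k\ ,\qquad Jv_k=v_{k+1}\ ,\qquad J'v_{k+1}=v_k\ ,\qquad J'v_0=0\ ,
\]
and let these three operators vanish on the other weight lines of the $N_k$. The relations of $R$ hold, and $v=v_0$ is as required. For a constant sequence, take instead $N=N_0$ and $J=J'=\Pi$.
\end{proof}

\subsection{Main result}

A \emph{pencil} is a family of structures on a fixed complex which depends affinely on $t\in\kk$. We call a finite-dimensional $\calP_\infty$-gebra \emph{nilpotent} if it has an additional grading, preserved by the differential, in which the operations of weight $k$ have degree $k$.

\begin{theorem}\label{thm:main}
Let $E$ be a $\Sigma^1_1$ set of positive integers. There exist finitely generated quadratic Koszul properads $\calP$ and $\calP'$, defined over $\QQ$, whose generators all have at least two inputs and two outputs, with the following properties over every field $\kk$ of characteristic $0$.
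\begin{enumerate}
\item There are a pencil $H_t$ of $\calP_\infty$-gebras of dimension $5$ and a pencil $A_t$ of dg $\calP$-gebras of dimension $8$ such that
\[
H_t\text{ has a strict model}\iff t\in E\iff A_t\text{ is strictly formal}\ .
\]
\item There are computable sequences of nilpotent $\calP'_\infty$-gebras $H'_n$ of dimension $n+5$ and of nilpotent dg $\calP'$-gebras $A'_n$ of dimension $n+8$, for $n\geqslant1$, such that
\[
H'_n\text{ has a strict model}\iff n\in E\iff A'_n\text{ is strictly formal}\ .
\]
\end{enumerate}
All the gebras $A_t$ and $A'_n$ are $\infty$-quasi-isomorphic to their homology. When $E$ is recursively enumerable, the strict models and the zig-zags, when they exist, can be chosen finite-dimensional.
\end{theorem}

\begin{proof}
(1) Apply Proposition~\ref{prop:simulation} to $R$, with $X_1=\hh_0$, $X_2=1$, and $Z=0$, and put $\calP\coloneqq\calP_\Sigma$. Let $\lambda_t(w)\coloneqq t^k$, where $k$ is the number of occurrences of the letter $1$ in $w$. The space $T_{\lambda_t}$ is the line spanned by $\lambda_t$, on which $L_1=t$ and $L_2=1$. So $H_t\coloneqq H_{\lambda_t}$ and $A_t\coloneqq A_{\lambda_t}$ are pencils of the stated dimensions. By Theorem~\ref{thm:reduction}, it suffices to show that $\lambda_t$ is a coefficient if and only if $t\in E$.

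If $t\in E$, take $N$ and $v$ from Lemma~\ref{lem:weights}~(2), and any $g$ with $g(v)=1$. Then $\lambda_t(w)=g(X_wv)$ is a coefficient. Conversely, if $\lambda_t$ is a coefficient, Proposition~\ref{prop:simulation}~(2) provides an admissible triple and an automorphism $h$ such that
\[
g\big(h^l\,\hh_0^k\,v\big)=t^k\qquad\text{for }0\leqslant k\leqslant l\text{ and }l\geqslant1\ .
\]
By Lemma~\ref{lem:weights}~(1), we have $\chi(\hh_0)v=0$ for a monic polynomial $\chi$ whose roots all lie in $E$. For $l>\deg\chi$, we get $\chi(t)=g\big(h^l\chi(\hh_0)v\big)=0$. So $t\in E$.

\smallskip

(2) Apply Proposition~\ref{prop:simulation} with $p=1$, $X_1=\ff_0$, and $Z=\ee_0$, and let $\calP'$ be the associated properad. Let $\lambda'_n$ be the indicator function of the word of length $n$. The space $T_{\lambda'_n}$ has the basis $L_1^k\lambda'_n$, for $0\leqslant k\leqslant n$. Put $H'_n\coloneqq H_{\lambda'_n}$ and $A'_n\coloneqq A_{\lambda'_n}$. These gebras are nilpotent: give $o$ and $s$ the grade $0$, give $L_1^k\lambda'_n$ the grade $k+1$, and give the vectors $y,y_i$, the $q_i$, and $u$ the grades $n+2$, $n+3$, and $n+4$ respectively. Again it suffices to show that $\lambda'_n$ is a coefficient if and only if $n\in E$.

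If $n\in E$, take $N$ and $v$ from Lemma~\ref{lem:weights}~(2). Under the triple $(\ee_0,\ff_0,\hh_0)$, the vector $v$ generates a simple direct summand of $N$ with basis $v,\ff_0v,\ldots,\ff_0^nv$. The coordinate $g$ of $\ff_0^nv$ satisfies $g\ee_0=0$, and $\lambda'_n(w)=g(X_wv)$.

Conversely, if $\lambda'_n$ is a coefficient, we get an admissible triple and an automorphism $h$ such that $g(\ff_0^nh^nv)=1$. Since $h^nv\in\Pi N$, Lemma~\ref{lem:weights}~(1) gives a vector $v'\in\Pi N$ and an integer $a\in E$ with $\hh_0v'=av'$ and $g(\ff_0^nv')\neq0$. Note that $\ee_0v'=0$. If $a<n$, then $\ff_0^nv'=0$. If $a>n$, the identity
\[
\ee_0\ff_0^{n+1}v'=(n+1)(a-n)\,\ff_0^nv'
\]
and $g\ee_0=0$ show that $g(\ff_0^nv')=0$. Hence $n=a\in E$.

\smallskip

The last two assertions follow from Theorem~\ref{thm:reduction}, Proposition~\ref{prop:simulation}~(1), and Lemma~\ref{lem:weights}~(2).
\end{proof}

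\begin{remark}
In all the gebras constructed in Section~\ref{sec:reduction}, the non-zero operations have as many inputs as outputs. They can therefore be suspended any even number of times, and this only shifts the degrees in the two obstruction arguments. So the gebras of Theorem~\ref{thm:main} may be taken to be concentrated in arbitrarily high degrees.
\end{remark}

No larger class of sets can occur.

\begin{proposition}\label{prop:converse}
Let $\kk=\QQ$ and let $\calP$ be a finitely generated quadratic Koszul properad. For any computable sequence $H_n$ of finite-dimensional $\calP_\infty$-gebras, the set of $n$ such that $H_n$ has a strict model is $\Sigma^1_1$. The same holds for the strict formality of a computable sequence of finite-dimensional dg $\calP$-gebras.
\end{proposition}

\begin{proof}
Any finite zig-zag of quasi-isomorphisms starting at a finite-dimensional gebra contains one whose terms have countable dimension. To see this, start from representatives of the homology of each term, and from the whole of each finite-dimensional term. Then adjoin images under the differentials and the arrows, the supports of the values of all operations, and primitives of those cycles which are boundaries in the ambient complex. Repeat this countably many times and take the union.

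A zig-zag of countable dimension is described by its degrees and structure constants, hence by a function $\NN\to\NN$. The properad $\calP_\infty$ is computable weight by weight. So the gebra axioms, strictness, and the property of being a quasi-isomorphism are arithmetical conditions on this function and on $n$.
\end{proof}

\subsection{Applications}

\begin{corollary}[Undecidability]
There exists a finitely generated quadratic Koszul properad $\calP$ over $\QQ$ for which no algorithm decides whether a five-dimensional $\calP_\infty$-gebra, given by finitely many non-zero generating operations, has a strict model. No algorithm decides whether an eight-dimensional dg $\calP$-gebra is strictly formal, even if it is known to be $\infty$-quasi-isomorphic to its homology. Both problems are $\Sigma^1_1$-complete.
\end{corollary}

\begin{proof}
Take a $\Sigma^1_1$-complete set $E$ in Theorem~\ref{thm:main}. The upper bound is Proposition~\ref{prop:converse}.
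\end{proof}

For this properad, the functor from dg $\calP$-gebras to $\calP_\infty$-gebras, after inverting quasi-isomorphisms on both sides, is neither essentially surjective nor injective on isomorphism classes. One might still hope to describe its image by an infinite sequence of obstruction classes. This is impossible as soon as the vanishing of each class is a constructible condition on the structure constants.

\begin{corollary}[Absence of an algebraic obstruction theory]
Let $\kk$ be uncountable. There exists a finitely generated quadratic Koszul properad for which the existence of a strict model is not equivalent to any countable conjunction of conditions that are constructible in algebraic families of finite-dimensional gebras. The same holds for strict formality.
\end{corollary}

\begin{proof}
A countable intersection of constructible subsets of the affine line is finite or has a countable complement. Apply Theorem~\ref{thm:main}~(1) to the set $E$ of all positive integers.
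\end{proof}

\begin{thebibliography}{MMS09}

\bibitem[Efi20]{Efi20}
A.~I. Efimov, \emph{Categorical smooth compactifications and generalized Hodge-to-de Rham degeneration}, Invent. Math. \textbf{222} (2020), arXiv:1805.09283.

\bibitem[Emp24]{Emp24}
C.~Emprin, \emph{Kaledin classes and formality criteria}, arXiv:2404.17529.

\bibitem[GZ83]{GZ83}
C.~Greene and T.~Zaslavsky, \emph{On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs}, Trans. Amer. Math. Soc. \textbf{280} (1983).

\bibitem[Har86]{Har86}
D.~Harel, \emph{Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness}, J. ACM \textbf{33} (1986).

\bibitem[HLV21]{HLV21}
E.~Hoffbeck, J.~Leray, and B.~Vallette, \emph{Properadic homotopical calculus}, Int. Math. Res. Not. (2021).

\bibitem[HLV25]{HLV25}
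E.~Hoffbeck, J.~Leray, and B.~Vallette, \emph{Simplicial properadic homotopy}, arXiv:2505.22004.

\bibitem[LM08]{LM08}
S.~L'Innocente and A.~Macintyre, \emph{Towards decidability of the theory of pseudo-finite dimensional representations of $sl_2(k)$, I}, in: Andrzej Mostowski and Foundational Studies, IOS Press, 2008.

\bibitem[LV12]{LV12}
J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem[MR26]{MR26}
C.~Manolescu and N.~Rozenblyum, \emph{Undecidability problems for semifree DG algebras}, arXiv:2605.08122.

\bibitem[MMS09]{MMS09}
M.~Markl, S.~Merkulov, and S.~Shadrin, \emph{Wheeled PROPs, graph complexes and the master equation}, J. Pure Appl. Algebra \textbf{213} (2009), arXiv:math/0610683.

\bibitem[Mat93]{Mat93}
Yu.~V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[PRY26]{PRY26}
D.~Petersen, V.~Roca i Lucio, and S.~Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

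\bibitem[Riv26]{Riv26}
M.~Rivera, \emph{Undecidability of the quasi-isomorphism problem for semi-free dg algebras via the cobar construction}, arXiv:2607.09667.

\bibitem[Rog67]{Rog67}
H.~Rogers, \emph{Theory of recursive functions and effective computability}, McGraw-Hill, 1967.

\bibitem[Slo20]{Slo20}
W.~Slofstra, \emph{Tsirelson's problem and an embedding theorem for groups arising from non-local games}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[Tat68]{Tat68}
J.~Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968).

\bibitem[Val07]{Val07}
B.~Vallette, \emph{A Koszul duality for props}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\end{thebibliography}

\end{document}
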